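\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\veps}{\varepsilon}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\ff}[1]{\llbracket #1\rrbracket}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rrk}{rrk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
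\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Int}{Int}

\title[The Octagon of Witt Groups Without Inverting $2$]{The Octagon of Witt Groups over Local--Global Rings, Without Inverting $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
U.~First attached an $8$-periodic complex of Witt groups to an Azumaya algebra with involution over a ring in which $2$ is invertible, and proved its exactness over semilocal rings. We remove the hypothesis on $2$ and allow any local--global base ring. The octagon then unrolls into an exact sequence of eleven Witt groups, running through hermitian, even hermitian and quadratic forms. The sequence does not remain exact when prolonged at either end, even over $\Z_{(2)}$. Its continuation to the right is an octagon of quadratic Witt groups, whose homology we compute. We also show that First's octagon can fail to be exact over a Dedekind domain, at any prescribed vertex and for any type of involution.
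\end{abstract}

\maketitle

\section*{Introduction}

Questions about hermitian forms over a central simple algebra can often be reduced to algebras of smaller index by passing to the centralizer of a quadratic subfield. The tool for doing so is an exact octagon of Witt groups, due to Grenier-Boley and Mahmoudi \cite{GM} after work of Lewis \cite{Lewis} and Parimala, Sridharan and Suresh \cite[Appendix]{BP}.

First \cite{First} constructed this octagon over any ring $R$ with $2\in R^\times$. Let $(A,\sigma)$ be an Azumaya $R$-algebra with involution and let $\eta$ be a central element with $\eta^\sigma\eta=1$. Suppose that $\lambda,\mu\in A^\times$ anti-commute, that $\sigma$ negates both, and that $\lambda^2\in R$. Let $B$ be the centralizer of $\lambda$, so that $A=B\oplus\mu B$, and put $\tau_1=\sigma|_B$, $\tau_2=\Int(\mu^{-1})\circ\tau_1$. The octagon consists of
\begin{equation}\label{EQ:first}
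W_\eta(A,\sigma)\xrightarrow{\pi_1}W_\eta(B,\tau_1)\xrightarrow{\rho_1}W_{-\eta}(A,\sigma)\xrightarrow{\pi_2}W_\eta(B,\tau_2)\xrightarrow{\rho_2}W_{-\eta}(A,\sigma)
\end{equation}
followed by the same four maps for $-\eta$. Here $\pi_k$ composes a form with $b_1+\mu b_2\mapsto b_k$, while $\rho_1$ and $\rho_2$ send a form $g$ on $Q$ to the forms on $Q\otimes_BA$ extending $\lambda g$ and $\lambda\mu g$.

The main theorem of \cite{First} says that the octagon is exact when $R$ is semilocal, and the case of other rings is left open there. In this paper, we determine what becomes of that theorem when its two hypotheses on $R$ are relaxed.

\subsection*{The Main Result}

A ring is \emph{local--global}, or \emph{LG}, if every polynomial over it whose values generate the unit ideal takes a unit value. Semilocal rings, zero-dimensional rings and the ring of all algebraic integers are LG; see \cite{EG} and \cite[\S1]{GN}.

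Let $R$ be an LG ring, with no assumption on $2$, and let $(A,\sigma)$ be an Azumaya $R$-algebra with involution. If $\sigma$ is of the first kind, let $\veps$ be its type; thus $\veps=1$ for orthogonal and $\veps=-1$ for symplectic involutions (see \ref{subsec:Az}). If $\sigma$ is unitary, let $\veps$ be any central element with $\veps^\sigma\veps=1$. In place of $\lambda$ and $\mu$, we take any quadratic \'etale $R$-algebra $T$, with standard involution $\theta$.

There are now three Witt groups to consider: $W^\fh$, $W^\fe$ and $W^\fq$, built from hermitian, even hermitian and quadratic forms. They coincide for $(A_T,\sigma\otimes\theta)$, and we denote them by $U_{\pm\veps}$ in this case. Elsewhere in the next display, $A_T$ carries the involution $\sigma\otimes\mathrm{id}$. The map $r$ is extension of scalars, and $s$ is the transfer along a linear form $T\to R$ with kernel $R$.

\begin{mainthm}\label{TH:A}
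The following sequence is exact at its nine interior terms:
\begin{equation}\label{EQ:eleven}
\begin{aligned}
&W^\fh_{\veps}(A)\xrightarrow{r}W^\fh_{\veps}(A_T)\xrightarrow{s}W^\fh_{\veps}(A)\xrightarrow{r}U_{\veps}\\
\xrightarrow{s}\ &W^\fe_{-\veps}(A)\xrightarrow{r}W^\fe_{-\veps}(A_T)\xrightarrow{s}W^\fe_{-\veps}(A)\xrightarrow{r}U_{-\veps}\\
\xrightarrow{s}\ &W^\fq_{\veps}(A)\xrightarrow{r}W^\fq_{\veps}(A_T)\xrightarrow{s}W^\fq_{\veps}(A).
\end{aligned}
\end{equation}
\end{mainthm}

When $2\in R^\times$, the third row repeats the first. For $T=R[\lambda]$ we then recover \eqref{EQ:first}, which is therefore exact over all LG rings (Corollary~\ref{CR:first}).

Number the terms of \eqref{EQ:eleven} as $W_1,\dots,W_{11}$. The sequence extends to a complex by putting $W_0=U_{-\veps}$ on the left and continuing with quadratic forms on the right:
\[
W_{11}\xrightarrow{r}U_\veps\xrightarrow{s}W^\fq_{-\veps}(A)\xrightarrow{r}W^\fq_{-\veps}(A_T)\xrightarrow{s}W^\fq_{-\veps}(A)\xrightarrow{r}W_{16}=W_8 .
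\]
We call $W_8\to\dots\to W_{16}$ the \emph{quadratic octagon}, and write $H_i$ for the homology at $W_i$. For unitary $\sigma$, the whole complex is $8$-periodic, hence exact by Theorem~\ref{TH:A}.

Suppose that $\sigma$ is of the first kind. For an $R$-ring $S$, let $\Pi(S)$ be the group of functions $\Spec S\to\Z/2$ which are the parity of the reduced rank of a finite projective $A_S$-module, and put
\[
\Delta(S)=\coker\big(\Pi(S)\to\Pi(S/2S)\big).
\]

\begin{mainthm}\label{TH:B}
The groups $H_{11}$, $H_{12}$, $H_{13}$ are isomorphic to the three homology groups, in this order, of the complex
\begin{equation}\label{EQ:Delta}
0\to\Delta(R)\to\Delta(T)\to\Delta(R)\to0
\end{equation}
given by extension and restriction of scalars. The quadratic octagon is exact at its other five vertices.
\end{mainthm}

In particular, the quadratic octagon is exact if $R$ contains a field or is $2$-adically complete, since then $\Delta(R)=\Delta(T)=0$.

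\subsection*{Additional Results}

Each of $H_1,H_{11},H_{12},H_{13}$ can be nonzero for $R=\Z_{(2)}$ (Examples~\ref{EX:left} and~\ref{EX:right}), so the length of \eqref{EQ:eleven} is optimal. We do not compute $H_1$ in general. Theorem~\ref{TH:A} also fails for ramified involutions (Example~\ref{EX:ram}). As for the base ring, rings of dimension $0$ are LG, whereas no vertex of the octagon stays exact in dimension $1$.

\begin{mainthm}\label{TH:C}
Choose one of the eight vertices of \eqref{EQ:first} and one of the types orthogonal, symplectic, unitary. There exist a Dedekind domain $R\supseteq\mathbb{R}$ and data $A,\sigma,\eta,\lambda,\mu$ over $R$, with $(\sigma,\eta)$ of that type, for which the octagon is not exact at that vertex.
\end{mainthm}

\subsection*{Earlier Work}

When $A=R$ is semilocal, the exactness at $W_9$ and $W_{10}$ is due to Baeza \cite[Theorem~V.5.8]{Baeza}. For $A=R$ a field of any characteristic, see \cite[\S34]{EKM}.

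Our proof borrows two ideas. The first is that a space comes from the preceding term once a suitably transversal Lagrangian has been found; see \cite[Appendix]{BP}, \cite{GM} and \cite[\S3.2]{First}. The second comes from the braid of quadratic $L$-groups of Hambleton--Taylor--Williams \cite{HTW} and Ranicki \cite{Ran87}, which relates the homology of such octagons to odd $L$-groups, that is, to pairs of Lagrangians. Proposition~\ref{PR:stabilize} makes this relation explicit, in a way that also applies to forms which are not even.

Section~\ref{sec:pairs} is close in spirit to Balmer and Preeti's vanishing theorem for the odd Witt groups of semilocal rings \cite{BalP}. The succession of hermitian, even and quadratic forms with alternating signs is familiar from \cite{Ran81}. Our proofs use no results from $L$-theory, nor the main theorem of \cite{First}.

\subsection*{Outline}

Section~\ref{sec:prelim} is preliminary. Section~\ref{sec:seq} constructs the complex and gives a criterion for exactness over any ring. Section~\ref{sec:pairs} studies pairs of Lagrangians over LG rings. Theorems~\ref{TH:A}, \ref{TH:B} and~\ref{TH:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

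\section*{Notation and Conventions}

Rings are commutative, algebras need not be, and \emph{$2$ is not assumed to be invertible}. The finite projective right modules over an algebra $C$ form the category $\calP(C)$. The fiber of a module $M$ at a prime $\p$ is $M(\p)$, and ``summand'' means direct summand. If $C$ is Azumaya over its center $Z$, the reduced rank of $P\in\calP(C)$ is the function $\rrk P=\rk_ZP/\deg C$ on $\Spec Z$.

We use two facts without comment. A module over a separable $R$-algebra is projective if it is projective over $R$. A surjection between finite projective $R$-modules of equal rank is bijective.

\section{Preliminaries}\label{sec:prelim}

\subsection{LG Rings}

Let $R$ be LG. Integral extensions of $R$ are LG \cite[Corollary~2.3]{EG}, and so is every quotient $R/I$. Indeed, if the values of a polynomial $p$ generate the unit ideal modulo $I$, then for some $a\in I$ and a new variable $Y$, the values of $p+aY$ generate $R$.

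The next lemma is a variant of the geometric description of LG rings in \cite[\S1]{GN}.

\begin{lem}\label{LM:LG}
Let $R$ be LG, let $M,N\in\calP(R)$, let $\mathcal A$ be a coset of a submodule of $\Hom_R(M,N)$ and let $c:\Spec R\to\Z$ be locally constant. Suppose that for each $\m\in\Max R$, some $u\in\mathcal A$ satisfies $\dim\coker u(\m)\le c(\m)$. Then a single $u\in\mathcal A$ satisfies this for all $\m$.
\end{lem}

\begin{proof}
After decomposing $R$, we may assume that $k=\rk N-c$ is constant and positive. Add complements to make $M$ and $N$ free, and extend all maps by zero. The condition at $\m$ says that one of the $k\times k$ minors $\det_J u$ is not in $\m$. Thus the minors of finitely many $u_0,\dots,u_t\in\mathcal A$ generate $R$, and so do the values of $\sum_JY_J\det_J(u_0+\sum_iX_i(u_i-u_0))$. A unit value of this polynomial gives $u$.
\end{proof}

\begin{lem}\label{LM:z}
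A quadratic \'etale algebra $T$ over an LG ring $R$ has a basis $\{1,z\}$ with $\Tr z=1$ and $2z-1\in T^\times$.
\end{lem}

\begin{proof}
This is clear over a field. Since $\Tr:T\to R$ is onto, elements of trace $1$ lift from $T(\m)$ to $T$. Apply Lemma~\ref{LM:LG} with $c=0$ to the multiplications by $2z-1$, where $\Tr z=1$. The resulting $z$ is not a scalar in any $T(\m)$, so $\{1,z\}$ is a basis.
\end{proof}

\subsection{Azumaya Algebras With Involution}\label{subsec:Az}

An $S$-algebra $C$ with an $S$-linear involution $\tau$ is an \emph{Azumaya $S$-algebra with involution} in either of two cases. In the first, $C$ is Azumaya over $S$, and $\tau$ is said to be \emph{of the first kind}. In the second, $C$ is Azumaya over a quadratic \'etale $S$-algebra on which $\tau$ is the standard involution, and $\tau$ is called \emph{unitary}.

If $\tau$ is of the first kind, then \'etale locally $C$ is a matrix algebra and $a^\tau=u^{-1}a^{\mathrm t}u$ with $u^{\mathrm t}=\veps u$. The element $\veps$ belongs to $\mu_2(S)$ and is independent of the choices \cite[III.\S8]{Knus}. It is the \emph{type} of $\tau$.

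\subsection{Forms}\label{subsec:forms}

Fix $(C,\tau)$ as above and a \emph{sign}, i.e., a central $\eta$ with $\eta^\tau\eta=1$. For $P\in\calP(C)$, let $\Sq(P)$ be the module of sesquilinear forms $\chi:P\times P\to C$, and put $\chi^*(v,v')=\chi(v',v)^\tau$. \emph{Forms} on $P$ come in three \emph{flavors}:
\begin{itemize}
\item[$\fh$:] a hermitian form is a $\chi\in\Sq(P)$ with $\chi=\eta\chi^*$;
\item[$\fe$:] an even form is one that can be written as $\chi+\eta\chi^*$;
\item[$\fq$:] a quadratic form is an element of $\Sq(P)/\{\chi-\eta\chi^*\}$.
\end{itemize}
Write $\ff\chi$ for $\chi+\eta\chi^*$ in the first two flavors, and for the class of $\chi$ in the third. The \emph{polar} $b_f$ of a form $f$ is $f$ itself in the first two flavors, and $b_{\ff\chi}=\chi+\eta\chi^*$ in the third. We call $\chi\in\Sq(P)$ \emph{null} if $\ff\chi=0$.

If some central $a$ satisfies $a+a^\tau=1$, then $f\mapsto b_f$ and $b\mapsto\ff{ab}$ identify the three flavors. This happens when $\tau$ is unitary or $2\in S^\times$.

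An additive map between modules of sesquilinear forms which intertwines the involutions $\chi\mapsto\eta\chi^*$ induces a map on forms of each flavor, compatible with $\ff{\ }$ and polars. For instance, given $\phi,\psi:N\to P$, write $\chi(\phi,\psi)$ for $(v,v')\mapsto\chi(\phi v,\psi v')$. Then $\chi\mapsto\chi(\phi,\phi)$ induces the pullback $f\mapsto f[\phi]$, and
\begin{equation}\label{EQ:polar}
f[\phi+\psi]=f[\phi]+f[\psi]+\ff{b_f(\phi,\psi)}.
\end{equation}

A \emph{space} is a pair $(P,f)$ with $b_f$ unimodular. A \emph{Lagrangian} is a summand $L$ with $f|_L=0$ and $L=L^\perp$. As $\rk_SL^*=\rk_SL$, the last condition may be replaced by $2\rk_SL=\rk_SP$. A space with a Lagrangian is \emph{metabolic}, and the Witt group is the Grothendieck group of spaces modulo the metabolic ones. Since $(P,f)\oplus(P,-f)$ is metabolic, we have $[x]=[x']$ if and only if $x\oplus m\cong x'\oplus m'$ with $m,m'$ metabolic. The hyperbolic space on $N\oplus N^*$ is denoted $\Hyp(N)$.

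\begin{lem}\label{LM:graphs}
In flavors $\fe$ and $\fq$, every Lagrangian $K$ of a space $(V,f)$ has a Lagrangian complement $K'$, so $(V,f)\cong\Hyp(K)$. The Lagrangian complements of $K$ are the graphs of the maps $\psi:K'\to K$ for which $b_f(1,\psi)$ is null. Thus, they correspond to the null forms on $K'$.
\end{lem}

\begin{proof}
Take any complement $N$ of $K$. The map $\psi\mapsto b_f(1,\psi)$ is a bijection $\Hom(N,K)\to\Sq(N)$. By \eqref{EQ:polar}, the form on the graph of $\psi$ is $f|_N+\ff{b_f(1,\psi)}$. Both claims follow, because $f|_N=\ff\chi$ for some $\chi$.
\end{proof}

Suppose that $C$ is a matrix algebra over $S$ and $a^\tau=u^{-1}a^{\mathrm t}u$ has type $\veps$. Morita equivalence then identifies $\Sq(P)$ with the bilinear forms on an $S$-module of rank $\rrk P$, and turns $\chi\mapsto\veps\chi^*$ into transposition \cite[I.\S9]{Knus}. In each flavor, forms of sign $\pm\veps$ over $C$ thus become forms of sign $\pm1$ over $S$.

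\section{A Long Sequence of Witt Groups}\label{sec:seq}

\subsection{The Sequence}\label{subsec:seq}

In this section, $R$ is any ring, $A,\sigma,\veps$ are as in Theorem~\ref{TH:A}, and $T$ has a basis $\{1,z\}$ as in Lemma~\ref{LM:z}. Write $\bar t=\theta(t)$ and put
\[
\delta=z-\bar z,\qquad \nu=z\bar z\in R,\qquad s(t)=\delta^{-1}(t-\bar t)=\Tr(\delta^{-1}t).
\]
Thus $s(a+bz)=b$ for $a,b\in R$, $z^2=z-\nu$ and $\bar z^2=\bar z-\nu$. The bar, $s$ and $\Tr$ act on $A_T$, and on $P_T$ for an $A$-module $P$, through the factor $T$. For an $A_T$-module $Q$, let $\bar Q$ be $Q$ with the action of $T$ twisted by $\theta$. For $\iota\in\{1,\theta\}$, put $\sigma_\iota=\sigma\otimes\iota$.

Let $k\ge0$. Define the following categories of spaces, all of sign $(-1)^k\veps$, taking the flavor to be $\fh$ if $k=0$, $\fe$ if $k=1$ and $\fq$ if $k\geq2$:
\[
\X_{4k+1}=\X_{4k+3}\text{ over }(A,\sigma),\quad
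\X_{4k+2}\text{ over }(A_T,\sigma_1),\quad
\X_{4k+4}\text{ over }(A_T,\sigma_\theta).
\]
Put $\X_0=\X_8$, and let $W_i$ be the Witt group of $\X_i$. Each of the three algebras is an Azumaya algebra with involution over $R$ or over a quadratic \'etale $R$-algebra. The involution $\sigma_\theta$ is always unitary, so an object of $\X_{4k}$ may be given any flavor.

For odd $i$, let $F:\X_i\to\X_{i+1}$ be the extension of scalars $r$. For even $i$, let $F$ be the transfer induced by $\chi\mapsto s\circ\chi$. This makes sense because $(s\chi)^*$ equals $s(\chi^*)$ for $\sigma_1$ and $-s(\chi^*)$ for $\sigma_\theta$. A form is unimodular if and only if its image is, since $T$ is faithfully flat and the pairing $s(tt')$ on $T$ is unimodular. We also apply $F$ to modules. It takes Lagrangians to Lagrangians, and so induces maps $F:W_i\to W_{i+1}$.

If $g$ is hermitian over $(A_T,\sigma_\theta)$, then its transfer is $\ff{s(zg)}$. As $s(za)=a$ for $a\in A$, we get the following statement for every $A$-summand $L$, which explains the changes of flavor.
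\begin{itemize}
\item[$(*)$] The even form $sg$ vanishes on $L$ if and only if $g|_L$ takes values in $A$. The quadratic form $sg$ vanishes on $L$ if and only if, in addition, $g|_L$ is even over $(A,\sigma)$.
\end{itemize}

\subsection{Transversal Lagrangians}

For modules $N$ over the algebra of $\X_i$, we define a natural exact sequence
\begin{equation}\label{EQ:K}
0\to K(N)\to F^2N\to N^\dagger\to0 .
\end{equation}
If $i$ is odd, it is $0\to N\to N_T\xrightarrow{s}N\to0$. If $i$ is even, we identify $F^2N=N\otimes_RT$ with $N\oplus\bar N$ by $v\otimes t\mapsto(vt,v\bar t)$, and put $K(N)=N\oplus0$ and $N^\dagger=\bar N$. Under this identification, $F^2$ turns $\chi\in\Sq(N)$ into
\begin{equation}\label{EQ:FF}
\big((v_1,v_2),(v_1',v_2')\big)\mapsto\delta^{-1}\big(\chi(v_2,v_1')-\overline{\chi(v_1,v_2')}\big),
\end{equation}
as one checks on pure tensors.

For $x=(P,f)\in\X_i$, write $K(x)=K(P)$. A Lagrangian $L$ of $Fx$ is called \emph{transversal} if $FL+K(x)=F^2P$. This means $s(L)=P$ for odd $i$, and $LT=P$ for even $i$.

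\begin{lem}\label{LM:complex}
For every $x\in\X_i$, the module $K(x)$ is a transversal Lagrangian of $F(Fx)$. In particular, $W_0\to W_1\to\cdots$ is a complex.
\end{lem}

\begin{proof}
It is a summand of half rank. The form vanishes on it by \eqref{EQ:FF} if $i$ is even, and by $s(A)=0$ and $(*)$ if $i$ is odd. Transversality is clear for odd $i$. For even $i$, the module $K(x)$ consists of the elements $\kappa(v)=vz\otimes1-v\otimes\bar z$, and $s(\kappa(v))=v$.
\end{proof}

\begin{lem}\label{LM:descent}
Let $i\ge2$, let $x=(P,f)\in\X_i$ and let $L$ be a transversal Lagrangian of $Fx$. Then there are $w\in\X_{i-1}$ and an isometry $Fw\cong x$ under which $K(w)$ corresponds to $L$.
\end{lem}

\begin{proof}
Suppose that $i$ is even. Multiplication identifies $L_T$ with $P$, and we must show that $f$ is extended from a form on $L$ of the right flavor. For $\sigma_\theta$, this is $(*)$, since every even form is the polar of a quadratic form. For $\sigma_1$, we have $f=f_0+zf_1$ with $f_0,f_1$ extended from $L$, and $f_1=0$ because $sf$ vanishes on $L$.

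Suppose that $i$ is odd, and let $\sigma_\iota$ be the involution of $\X_{i+1}$. Now $s:L\to P$ is bijective. For $\chi\in\Sq(P)$, define a $\sigma_{\iota\theta}$-sesquilinear form on $L$ by
\[
\chi'(v,v')=-(\delta^\iota)^{-1}\chi_T(\bar v,v').
\]
Then $(\chi')^*(v,v')=\delta^{-1}\chi_T^*(\bar v,v')$, so $(\chi')^*$ equals $(\chi^*)'$ if $\iota=\theta$ and $-(\chi^*)'$ if $\iota=1$. Thus $f$ gives a form $f'$ on $L$ with the sign and flavor of $\X_{i-1}$. Expanding $sv=(v-\bar v)\delta^{-1}$, we find
\[
\chi(sv,sv')=s\chi'(v,v')+(\delta^\iota\delta)^{-1}\Tr\chi_T(v,v').
\]
The map $\Tr$ commutes with $*$, and $f_T|_L=0$. Hence $s:L\to P$ is an isometry $Fw\to x$, where $w=(L,f')$. Its extension to $T$ sends $\kappa(v)$ to $s(vz)-s(v)\bar z=v$, so it maps $K(w)$ onto $L$.
\end{proof}

\subsection{A Criterion for Exactness}

A \emph{common complement} of two Lagrangians is a Lagrangian complementary to both.

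\begin{prp}\label{PR:stabilize}
Let $i\ge2$, let $x\in\X_i$ and let $L$ be a Lagrangian of $Fx$. Suppose that $K(x)$ and $FL$ have a common complement $M$ in $F^2x$. Then there are a space $y\in\X_i$ with a Lagrangian $N$, and a transversal Lagrangian $L'$ of $F(x\oplus y)$, such that $L'+(L\oplus FN)$ is a summand.
\end{prp}

\begin{proof}
The module of $x\oplus y$ will be a sum of three modules, with projections $p_1,p_2,p_3$. The last two form the module of $y$, and $N$ is the third.

\medskip
\noindent{\it Case I. $i$ is even.}
Write $x=(Q,g)$, giving $g$ the flavor of $\X_{i+1}$, and put $f=sg$ and $b=b_f$. We have $M=\{(\psi v,v):v\in Q\}$ for an $A$-linear $\psi:Q\to Q$ with $\psi(vt)=\psi(v)\bar t$. The form \eqref{EQ:FF} vanishes on $M$. Applying $\Tr$ to it gives $f[1+\psi]-f-f[\psi]=0$, that is, $\ff{b(1,\psi)}=0$. The projection onto $K(x)$ along $M$ sends $l\otimes t$ to $(l-\psi l)t$, so
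\begin{equation}\label{EQ:span}
\big((1-\psi)L\big)T=Q.
\end{equation}

Let $\bar g=\theta\circ g$, a form on $\bar Q$, and put
\[
y=\big(\bar Q\oplus\bar Q,\ \bar g[p_2]+\ff{b_{\bar g}(p_2,p_3)}\big).
\]
As $s\bar g=-f$, the form of $F(x\oplus y)$ is $f[p_1]-f[p_2]-\ff{b(p_2,p_3)}$. Let
\[
L'=\{(l+n,\ n,\ l+\psi n): l\in L,\ n\in Q\},
\]
a summand of half rank. Viewing $l$ and $n$ as the projections of $L\oplus Q$, the form on $L'$ is
\[
f[l+n]-f[n]-\ff{b(n,l)}-\ff{b(n,\psi n)}=f[l]=0 .
\]
So $L'$ is a Lagrangian.

Put $\xi(n)=(n,n,\psi n)\in L'$. Since $T$ acts by $(v_1,v_2,v_3)\cdot t=(v_1t,v_2\bar t,v_3\bar t)$,
\[
\xi(nz)-\xi(n)\cdot\bar z=(n\delta,0,\psi(n\delta)).
\]
Thus $L'T$ contains all $(n,0,\psi n)$, hence all $(0,n,0)$ and all $(0,0,l-\psi l)$. By \eqref{EQ:span}, $L'$ is transversal.

\medskip
\noindent{\it Case II. $i$ is odd.}
Write $x=(P,f)$ and $b=b_f$, and let $\sigma_\iota$ be the involution of $\X_{i+1}$. We have $M=\{vz-\psi v:v\in P\}$ with $\psi\in\End_A(P)$. Put $\beta=b(1,\psi)$ and $u=\bar z^{\,\iota}$. We claim that there is a form $c$ on $P$, of the same sign and flavor as $f$, such that
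\begin{equation}\label{EQ:c}
f_T[u]+c_T=\ff{u\beta_T}.
\end{equation}

If $\iota=1$, then $f_T[z-\psi]=z^2f_T+f_T[\psi]-\ff{z\beta_T}$. Its transfer vanishes on $P$, so $f=\ff\beta$. As $u^2=u-\nu$, we may take $c=\nu f$.

If $\iota=\theta$, then $b_T[z-\psi]$ restricts to $\nu b+b[\psi]-\bar z\beta-z\eta\beta^*$ on $P$, where $\eta$ is the sign of $f$. By $(*)$, $\beta$ is hermitian and the restriction is $\nu b+b[\psi]-\beta$. If $i\geq7$, then this form and $b$ are both even, so $\beta$ is even. In all cases, there is a form $c$ with polar $\beta-\nu b$. Both sides of \eqref{EQ:c} then have polar $\beta_T$, which proves the claim.

Put $y=(P\oplus P,\ c[p_2]-\ff{b(p_2,p_3)})$ and
\[
L'=\{(l+nu,\ n,\ l\bar z+\psi nu):l\in L,\ n\in P_T\},
\]
a summand of half rank. Since $b_T(nu,l)=b_T(n,l\bar z)$, the form on $L'$ is
\[
f_T[l]+\big(f_T[u]+c_T-\ff{u\beta_T}\big)[n]=0 .
\]
So $L'$ is a Lagrangian.

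The module $s(L')$ projects onto the second coordinate. Taking $n\in P$ and using $s(u)=\pm1$, we see that it contains all $(v,0,\psi v)$ with $v\in P$, and hence all $(0,0,s(l\bar z)-\psi s(l))$ with $l\in L$. The map $v\mapsto s(v\bar z)-\psi s(v)$ from $P_T$ onto $P$ has kernel $M$, so it maps $L$ onto $P$. Thus $L'$ is transversal.

\medskip
In both cases, the quotient of $F(x\oplus y)$ by $L'+(L\oplus FN)$ is isomorphic to $Fx/L$, which is projective.
\end{proof}

\section{Pairs of Lagrangians}\label{sec:pairs}

Let $(C,\tau)$ be an Azumaya algebra with involution over an LG ring $S$. We consider spaces in four cases. In the last three, $\tau$ is of the first kind and has type $\veps$.
\begin{itemize}[leftmargin=3em]
\item[(U)] $\tau$ is unitary; we use flavor $\fq$.
\item[(Sp)] The sign is $-\veps$ and the flavor is $\fe$.
\item[(O)] The sign is $\veps$ and the flavor is $\fq$.
\item[(D)] The sign is $-\veps$ and the flavor is $\fq$.
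\end{itemize}
Case (D) becomes (O) modulo $2$, and (Sp) when $2$ is inverted.

In all four cases, null forms on $N\in\calP(C)$ lift along surjections $S\to S/I$. This is clear in flavor $\fq$. In case (Sp), they form the kernel of $\chi\mapsto\chi-\veps\chi^*$. \'Etale locally, this is the map $\beta\mapsto\beta-\beta^{\mathrm t}$ on matrices, so its cokernel is projective. The kernel is therefore a summand of $\Sq(N)$ whose formation commutes with base change. By Lemma~\ref{LM:graphs}, \emph{Lagrangian complements of a given Lagrangian lift along $S\to S/I$}.

\begin{lem}\label{LM:null}
Suppose that $S$ is a field. Then $N\in\calP(C)$ carries a unimodular null form in case {\rm(Sp)}, in case {\rm(O)} if $\rrk N$ is even, and in case {\rm(U)} if $\rrk N$ is $\tau$-invariant.
\end{lem}

\begin{proof}
Unimodularity is an open condition on the vector space of null forms. If $S$ is infinite, we may therefore pass to its algebraic closure. In that case, and also if $S$ is finite, $C$ is split, so by Morita equivalence we may assume that $C$ is commutative. The null forms are then the symmetric forms in case (Sp) and the alternating forms in case (O). In case (U), $N$ is free, and Hilbert's Theorem~90 gives a unit $a$ with $a=-\eta a^\tau$, that is, a unimodular null form of rank $1$.
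\end{proof}

For Lagrangians $K,L$ of a space $(V,f)$ and $\p\in\Spec S$, put
\[
D_\p(K,L)=L(\p)/(K(\p)\cap L(\p)).
\]
If $K+L$ is a summand, this is the fiber of the projective module $(K+L)/K$.

\begin{prp}\label{PR:common}
If $D_\m(K,L)$ carries a unimodular null form for every $\m\in\Max S$, then $K$ and $L$ have a common complement.
\end{prp}

\begin{proof}
Suppose first that $S$ is a field. Write $I=K\cap L$, $K=I\oplus K_1$ and $L=I\oplus L_1$. Then $V_1=K_1\oplus L_1$ is unimodular and $I$ is a Lagrangian of $V_1^\perp$. Choose a Lagrangian complement $I'$ of $I$ in $V_1^\perp$. A null form on $L_1$ corresponds to a map $\psi:L_1\to K_1$. The sum of $I'$ and the graph of $\psi$ is a Lagrangian complement of $K$ which meets $L$ in $\ker\psi$. This settles the field case.

In general, a Lagrangian complement $M$ of $K$ gives a map $u_M:L\to V/M\cong K$ with cokernel $V/(L+M)$. By Lemma~\ref{LM:graphs}, these maps form a coset in $\Hom_S(L,K)$. As complements lift from the residue fields, Lemma~\ref{LM:LG} provides an $M$ for which $u_M$ is surjective, hence bijective.
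\end{proof}

In case (O), define the \emph{Dickson function} $d(K,L):\Spec S\to\Z/2$ as the parity of $\rrk D_\p(K,L)$. Over an algebraically closed field, it records whether two maximal totally singular subspaces lie in the same one of the two families \cite[Chapter~III]{Chev}. Hence
\begin{equation}\label{EQ:cocycle}
d(K,L)=d(L,K),\qquad d(K,L)+d(L,M)=d(K,M).
\end{equation}

The next proposition is a version for Lagrangians of a theorem of First on improper isometries \cite{FirstO}, which concerns semilocal rings with $2$ invertible.

\begin{prp}\label{PR:Dickson}
In case {\rm(O)}, there is $N\in\calP(C)$ with $d(K,L)\equiv\rrk N\pmod 2$.
\end{prp}

\begin{proof}
{\it Step 1.} Let $L,M$ be Lagrangians, let $\p\in\Spec S$ and put $m=\rrk(L(\p)\cap M(\p))$. We claim that on an \'etale neighborhood of $\p$, the module $V/(L+M)$ is Morita equivalent to the cokernel of an alternating $m\times m$ matrix.

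We may assume that $C=S$ and localize around $\p$ freely. Lift complements of $L(\p)\cap M(\p)$ to free summands $L_1\subseteq L$ and $M_1\subseteq M$. They are perfectly paired by $b_f$. Splitting off $L_1\oplus M_1$, we reduce to the case $L(\p)=M(\p)$. Then a Lagrangian complement $L'$ of $L$ is also a complement of $M$. By Lemma~\ref{LM:graphs}, $M$ is the graph of an alternating map $L\to L'\cong L^*$, and the claim follows.

\smallskip
\noindent{\it Step 2.} Alternating matrices over fields have even rank, so $d(K,L)$ is locally constant by Step~1. After decomposing $S$, we may assume that $d(K,L)=1$. Then every $C(\m)$ has odd index and exponent at most $2$, so it is split. By Lemma~\ref{LM:null}, $D_\m(K,L)$ carries a null form whose radical has reduced rank $1$.

Repeat the proof of Proposition~\ref{PR:common}, now with $c=\deg C$ in Lemma~\ref{LM:LG}. We get a Lagrangian complement $M$ of $K$ with $\rrk(L(\m)\cap M(\m))\le1$ for all $\m$. This number is odd, because $d(M,L)=\rrk L+1$ by \eqref{EQ:cocycle}. An alternating $1\times1$ matrix is zero, so by Step~1, $N=V/(L+M)$ is projective of reduced rank $1$.
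\end{proof}

We say that $N\in\calP(C)$ \emph{corrects} $(K,L)$ if $D_\m(K,L)\oplus N(\m)$ carries a unimodular null form for all $\m\in\Max S$.

\begin{cor}\label{CR:correct}
In cases {\rm(U)}, {\rm(Sp)} and {\rm(O)}, every pair of Lagrangians is corrected by some $N$. In case {\rm(U)}, one can arrange that $\rrk(D_\p(K,L)\oplus N(\p))$ is $\tau$-invariant for all $\p$.
\end{cor}

\begin{proof}
We use Lemma~\ref{LM:null}. In case (Sp), take $N=0$, and in case (O), use Proposition~\ref{PR:Dickson}.

In case (U), duality acts on reduced ranks by $\tau$. The dual of $D_\p(K,L)$ is $D_\p(L,K)$, so $\rrk D_\p(K,L)-\rrk D_\p(K,L)^*$ is given by the locally constant function $\gamma=\rrk L-\rrk K$, which is negated by $\tau$. Let $e$ be the central idempotent with support $\{\gamma<0\}$. Then $N=Ke\oplus(Le)^*$ satisfies $\rrk N-\rrk N^*=-\gamma$, as required.
\end{proof}

\section{Proof of Theorem~\ref{TH:A}}\label{sec:A}

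\subsection{Exactness}

Keep the notation of \ref{subsec:seq} and suppose that $R$ is LG.

\begin{lem}\label{LM:rep}
For $i\ge2$, every class in $\ker(W_i\to W_{i+1})$ is represented by a space $x$ with $Fx$ metabolic.
\end{lem}

\begin{proof}
Take a representative $x$ and a metabolic $m$ with $Fx\oplus m$ metabolic. It is enough to find a metabolic $y$ with $Fy\cong m\oplus m'$ and $m'$ metabolic.

If $i=2$, take $y=m_T$. Since $s(z^2)=1$, $s(\bar z^2)=-1$ and $s(z\bar z)=0$, we have $Fy\cong m\oplus(-m)$. If $i>2$, then $m\cong\Hyp(N)$ by Lemma~\ref{LM:graphs}. Choose a free module $N'$ such that $N$ is a summand of $FN'$. Then $y=\Hyp(N')$ works, since $Fy\cong\Hyp(FN')$.
\end{proof}

\begin{prp}\label{PR:key}
Let $i\ge2$, let $x\in\X_i$ and let $L$ be a Lagrangian of $Fx$. Suppose that some module corrects $(K(x),FL)$. Then there are $y\in\X_i$ with a Lagrangian $N$, a space $w\in\X_{i-1}$, and an isometry $Fw\cong x\oplus y$ under which $K(w)+(L\oplus FN)$ is a summand.
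\end{prp}

\begin{proof}
Write the correcting module as $N_0^\dagger$. By \eqref{EQ:K},
\[
D_\m\big(K(\Hyp(N_0)),F^2N_0\big)\cong N_0^\dagger(\m).
\]
Replace $x$ and $L$ with $x\oplus\Hyp(N_0)$ and $L\oplus FN_0$. Then $K(x)$ and $FL$ have a common complement by Proposition~\ref{PR:common}. Now apply Proposition~\ref{PR:stabilize} and Lemma~\ref{LM:descent}, and absorb $\Hyp(N_0)$ into $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:A}]
By Lemma~\ref{LM:rep}, Corollary~\ref{CR:correct} and Proposition~\ref{PR:key}, we have $H_i=0$ whenever $i\geq 2$ and $\X_{i+2}$ falls under (U), (Sp) or (O). This always holds if $\sigma$ is unitary. If $\sigma$ is of the first kind, then $\X_4,\X_8,\X_{12}$ fall under (U), $\X_5,\X_6,\X_7$ under (Sp), and $\X_9,\X_{10},\X_{11}$ under (O). Thus $H_2=\dots=H_{10}=0$.
\end{proof}

Since $\X_{16}=\X_8$ and $\X_{17}=\X_9$, the same argument gives $H_{14}=H_{15}=H_{16}=0$.

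\subsection{Consequences}

\begin{lem}\label{LM:dict}
Suppose that $2\in R^\times$ and let $\lambda,\mu$ be as in \eqref{EQ:first}. Put $T=R[\delta]$ with $\delta^2=\lambda^2$, and $z=\frac12(1+\delta)$. Up to scaling forms by units of $R$, the sequence \eqref{EQ:first} is isomorphic to
\[
W_\eta(A)\xrightarrow{r}U_\eta\xrightarrow{s}W_{-\eta}(A)\xrightarrow{r}W_{-\eta}(A_T,\sigma_1)\xrightarrow{s}W_{-\eta}(A).
\]
\end{lem}

Such scalings commute with all the maps, so they affect neither kernels nor images.

\begin{proof}
The idempotent $e=\frac12(1+\lambda\delta^{-1})\in A_T$ satisfies $\mu e\mu^{-1}=1-e$, so it is full. The map $b\mapsto be$ identifies $B$ with $eA_Te$, and $eae=\pi_1(a)e$ for $a\in A$. The involutions $\sigma_\theta$ and $\Int(\mu^{-1})\circ\sigma_1$ fix $e$ and induce $\tau_1$ and $\tau_2$ on $B$. Hermitian Morita theory \cite[\S2.7]{First} now gives isomorphisms
\[
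U_\eta\to W_\eta(B,\tau_1),\qquad W_{-\eta}(A_T,\sigma_1)\to W_\eta(B,\tau_2),
\]
which send $(Q,g)$ to $(Qe,g)$ and $(Qe,\mu^{-1}g)$ respectively.

Via the isomorphism $v\mapsto ve:P\to P_Te$, the two maps $r$ become $\pi_1$ and $f\mapsto\pi_1(\mu^{-1}f)=\pi_2f$. Next, $Qe\otimes_BA\cong Q$ by multiplication, and for $b\in B$ we have $s(be)=\lambda^{-2}\lambda b$ and $s(\mu be)=-\lambda^{-2}\lambda\mu b$. So the two maps $s$ become $\lambda^{-2}\rho_1$ and $-\lambda^{-2}\rho_2$.
\end{proof}

\begin{cor}\label{CR:first}
The octagon \eqref{EQ:first} is exact over every LG ring with $2\in R^\times$.
\end{cor}

\begin{proof}
After decomposing $R$, we may assume that $(\sigma,\eta)$ is orthogonal, symplectic or unitary \cite[\S1.4]{First}, so that $\eta=\pm\veps$. Apply Theorem~\ref{TH:A} and Lemma~\ref{LM:dict}.
\end{proof}

For $A=R$, we obtain the following extension of the sequences of Lewis and Baeza.

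\begin{cor}
For every quadratic \'etale algebra $T$ over an LG ring $R$, there are exact sequences
\begin{gather*}
W^\fh_1(R)\to W^\fh_1(T)\to W^\fh_1(R)\to W_1(T,\theta)\to0,\\
0\to W_{-1}(T,\theta)\to W^\fq_1(R)\to W^\fq_1(T)\to W^\fq_1(R).
\end{gather*}
\end{cor}

\begin{proof}
Over an LG ring, projective modules of constant finite rank are free \cite[Theorem~2.10]{EG}. Alternating spaces are therefore hyperbolic, and $W_5=W_6=W_7=0$.
\end{proof}

\section{The Quadratic Octagon}\label{sec:B}

Let $R$ be LG and let $\sigma$ be of the first kind. Denote the five terms of \eqref{EQ:Delta} by $\Delta_{12},\dots,\Delta_{16}$, and its maps by $F$. On functions, the two middle maps are pullback and summation over the geometric fibers of $\Spec T\to\Spec R$.

Let $K,L$ be Lagrangians of a space in $\X_j$. For $j=13,14,15$, we are in case (D) over $S=R,T,R$ respectively, and hence in case (O) over the LG ring $S/2S$. By Proposition~\ref{PR:Dickson}, the Dickson function of the reductions of $K$ and $L$ lies in $\Pi(S/2S)$. Let $\partial(K,L)$ be its class in $\Delta_j$. For $j=12,16$, put $\partial(K,L)=0$. Then $\partial$ is additive on orthogonal sums and satisfies \eqref{EQ:cocycle}.

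\begin{lem}\label{LM:partial}
For $12\le j\le16$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $K+L$ is a summand, then $\partial(K,L)=0$.
\item If $\partial(K,L)=0$, then some module corrects $(K,L)$.
\item $\partial(FK,FL)=F\partial(K,L)$ when $j\le15$.
\item Every element of $\Delta_j$ equals $\partial(FN,L)$ for some $\Hyp(N)\in\X_{j-1}$ and some Lagrangian $L$ of $F\Hyp(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear, and (ii) follows from Lemma~\ref{LM:null} and Corollary~\ref{CR:correct}.

(iii) For $j=13,14$, this is seen at geometric points, and for $j=15$ it is trivial. For $j=12$, take $N$ as in Corollary~\ref{CR:correct}. Then $D_\p(K,L)\oplus N(\p)$ has even reduced rank over $A(\p)$, so the Dickson function of $(FK,FL)$ is the parity of $\rrk FN$. Thus $\partial(FK,FL)=0$.

(iv) We may assume that $13\le j\le15$. Represent the element by the parity of $\rrk N_0$, with $N_0\in\calP(A_{S/2S})$. Choose a free $N$ so large that $E=FN$ satisfies $E/2E\cong N_0\oplus N_1$ for some $N_1$. Then $L_0=N_0^*\oplus N_1$ is a Lagrangian of $\Hyp(E/2E)$, and $d(E/2E,L_0)\equiv\rrk N_0$. It remains to lift $L_0$ to a Lagrangian of $\Hyp(E)\cong F\Hyp(N)$.

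Pass to polar forms, which puts us in case (Sp). By Proposition~\ref{PR:common}, $E/2E$ and $L_0$ have a common complement. Lift it to a Lagrangian complement $G$ of $E$, and then lift $L_0$ to a Lagrangian complement $L$ of $G$.

Let $\phi\in\Sq(L)$ represent the restriction of the quadratic form to $L$. Then $\phi=\veps\phi^*$, and $\phi\equiv\chi+\veps\chi^*\pmod 2$ for some $\chi$. The $\veps$-hermitian forms are a summand of $\Sq(L)$, so $\phi-\chi-\veps\chi^*=2\phi'$ with $\phi'=\veps\phi'^*$. Thus $\phi=(\chi+\phi')+\veps(\chi+\phi')^*$, which is the zero quadratic form of sign $-\veps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:B}]
The five other vertices were treated in Section~\ref{sec:A}. Let $11\le i\le14$. For $x\in\X_i$ and a Lagrangian $L$ of $Fx$, put
\[
\omega(x,L)=\partial(K(x),FL)\in\Delta_{i+2}.
\]
We show that $\omega$ induces an isomorphism from $H_i$ to the homology at $\Delta_{i+2}$ when $i\le13$. Roman numerals refer to Lemma~\ref{LM:partial}.

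\smallskip
\noindent{\it Step 1. The map is well defined.}
By (iii) and \eqref{EQ:cocycle},
\[
F\omega(x,L)=\partial(FK(x),K(Fx))+\partial(K(Fx),F^2L).
\]
Both terms vanish by (i), thanks to Lemma~\ref{LM:complex} and \eqref{EQ:K}. So $\omega(x,L)$ is a cycle. Also,
\begin{equation}\label{EQ:change}
\omega(x,L')=\omega(x,L)+F\partial(L,L'),
\end{equation}
so its homology class depends only on $x$. This class is additive in $x$. By (i), it vanishes if $x$ has a Lagrangian $N$ (take $L=FN$), and if $x=Fw$ (take $L=K(w)$). In view of Lemma~\ref{LM:rep}, we get a homomorphism defined on $H_i$.

\smallskip
\noindent{\it Step 2. Injectivity.}
Suppose that $\omega(x,L)=F\xi$. Write $\xi=\partial(FN,L_1)$ as in (iv). Then $\omega(\Hyp(N),L_1)=F\xi$ by \eqref{EQ:change}, so $\omega(x\oplus\Hyp(N),L\oplus L_1)=2F\xi=0$. By (ii) and Proposition~\ref{PR:key}, $[x]$ comes from $W_{i-1}$.

\smallskip
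\noindent{\it Step 3. Surjectivity.}
Let $\xi\in\Delta_{i+2}$ satisfy $F\xi=0$. By (iv), $\xi=\partial(FN_0,L)$ for some $x=\Hyp(N_0)\in\X_{i+1}$ and some Lagrangian $L$ of $Fx$. By \eqref{EQ:change}, $\omega(x,L)=F\xi=0$. Thus, Proposition~\ref{PR:key} applies to $x$ and $L$, giving $y$, $N$ and $w\in\X_i$. The space $Fw\cong x\oplus y$ has the Lagrangian $N_0\oplus N$, and
\[
\omega(w,N_0\oplus N)=\partial(K(w),L\oplus FN)+\partial(L,FN_0)=0+\xi
\]
by \eqref{EQ:cocycle} and (i).
\end{proof}

\section{Sharpness}\label{sec:C}

\subsection{Semilocal Examples}

\begin{example}\label{EX:left}
Let $A=R=\Z_{(2)}$ and $T=R[z]$ with $z^2=z-1$, so that $\delta^2=-3$. We show that $H_1\ne0$ using van der Blij's invariant.

A symmetric bilinear space $(P,b)$ over $R$ has a vector $c$, unique modulo $2P$, with $b(c,v)\equiv b(v,v)\pmod2$ for all $v$. The value $b(c,c)\in R/8R$ is independent of $c$ and is additive. It vanishes on metabolic spaces, since $c$ can be chosen in a Lagrangian. It also vanishes on even spaces, and hence on the image of $W_0$. The form $\langle1,3\rangle$ has invariant $4$, yet $(\delta,1)$ spans a Lagrangian of its extension to $T$.
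\end{example}

\begin{example}\label{EX:right}
Keep $R$ and $T$, and let $A=T\oplus Tj$ be the quaternion algebra with $j^2=-1$ and $jt=\bar tj$, equipped with its canonical involution. It is split by $T$ and by $R/2R$, but $A\otimes\mathbb{Q}$ is a division algebra. Thus \eqref{EQ:Delta} reads $\Z/2\to0\to\Z/2$, and $H_{11}\cong H_{13}\cong\Z/2$.

Next, take $A=R$ and $z^2=z-2$. Then $T$ is a domain and $T/2T\cong\mathbb F_2\times\mathbb F_2$. Now \eqref{EQ:Delta} reads $0\to\Z/2\to0$, and $H_{12}\cong\Z/2$.
\end{example}

Over $\Z_{(2)}$, even and quadratic forms of sign $\veps$ are the same. The two examples therefore show that no choice of flavor for the half of sign $\veps$ yields an octagon which is always exact.

\begin{example}\label{EX:ram}
The complex is defined for any algebra with involution, but Theorem~\ref{TH:A} fails when the involution is ramified; compare \cite{BalP}. Let $R=\Z_{(3)}\cap\Z_{(7)}$ and $T=R[\mathrm i]$ with $\mathrm i^2=-1$. Let $A=R[\sqrt{21}]$, with $\sigma$ the conjugation. Here $2\in R^\times$, so $H_9=H_1$.

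The element $a=(3+7\mathrm i)+(1+\mathrm i)\sqrt{21}$ satisfies $a^{\sigma_1}a=-40$, so $\langle1,40\rangle$ becomes metabolic over $(A_T,\sigma_1)$. This form is anisotropic over the quotient $\mathbb F_3$ of $A$, and hyperbolic over the quotient $\mathbb F_7$. On the other hand, a space in $\X_0$ has constant rank $n$, because $A_T$ is a domain. Over either field, its transfer is hyperbolic exactly when $n$ is even. Hence $H_9\neq0$.
\end{example}

\subsection{Dedekind Domains}

From now on, $R$ is a Dedekind domain with $2\in R^\times$, we take $z=\frac12(1+\delta)$, and indices are read modulo $8$. We start from one example and then move its homology around the octagon.

\begin{example}\label{EX:circle}
Let $A=R=\mathbb R[X,Y]/(X^2+Y^2-1)$ and $T=R\otimes_{\mathbb R}\mathbb C=\mathbb C[t^{\pm1}]$, where $t=X+\mathrm iY$. The determinant of the underlying module defines a homomorphism $W_3\to\operatorname{Pic}R$. It kills the image of $W_2$, because projective $T$-modules are free.

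Let $M$ be the image of the symmetric idempotent $p=\frac12\left[\begin{smallmatrix}1+X&Y\\Y&1-X\end{smallmatrix}\right]$, with the form inherited from $\langle1,1\rangle$. This line bundle is not free, since on the real circle it is the M\"obius band. The vector $v=\frac12(1+t,\mathrm i(1-t))^{\mathrm t}$ satisfies $v\bar v^{\mathrm t}=p$ and $\bar v^{\mathrm t}v=1$, so $M_T\cong\langle1\rangle$ over $(T,\theta)$. Thus $[M]-[\langle1\rangle]$ is a nonzero element of $H_3$.
\end{example}

Let $C$ be a separable projective $R$-algebra with an involution $\tau$ and a commuting $R$-automorphism $\alpha$ such that $\alpha^2=1$. Let $C'=C((j;\alpha))$ be the algebra of Laurent series with $jc=\alpha(c)j$. Extend $\tau$ to $C'$ by $j^\tau=\pm j$, and fix a sign $\eta\in C$ which is central in $C'$.

A space over $C'$ is \emph{homogeneous of degree $k$} if it has the form $(P\otimes_CC',j^kf)$, where $(P,f)$ is a space of sign $(\pm1)^k\eta$ over $(C,\alpha^k\tau)$. Let $W^{(k)}$ be the Witt group of the spaces $(P,f)$. Replacing $P$ by $Pj$ identifies $W^{(k)}$ with $W^{(k+2)}$, compatibly with their maps to $W_\eta(C',\tau)$. The next lemma adapts Springer's theorem on complete discretely valued fields.

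\begin{lem}\label{LM:Springer}
The map $W^{(0)}\oplus W^{(1)}\to W_\eta(C',\tau)$ is bijective.
\end{lem}

\begin{proof}
Suppose that $[f_0\oplus jf_1]=0$. Extend scalars to the fraction field $E$ of $R$, and replace $f_0,f_1$ with their anisotropic parts. Inspecting leading terms shows that $f_0\oplus jf_1$ is anisotropic over the semisimple algebra $C_E((j;\alpha))$, so both parts are zero. Thus the original $f_0,f_1$ have Lagrangians over $E$. Intersecting these with the original modules gives Lagrangians over $R$, because finite torsion-free $R$-modules are projective. This proves injectivity.

Now let $(P,f)$ be a space over $C'$ and put $\calO=C[[j;\alpha]]$. For a finite $\calO$-submodule $M$ spanning $P$, put $M^\#=\{v:f(v,M)\subseteq\calO\}\cong\Hom_\calO(M,\calO)$. As $\calO$ is noetherian, we can choose $M$ maximal subject to $M\subseteq M^\#$. Then $M=M^{\#\#}$. If $M^\#j^k\subseteq M$ with $k\ge2$, then $f$ is $\calO$-valued on $M+M^\#j^{k-1}$. By maximality, we conclude that $M^\#j\subseteq M$.

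Since $M=M^{\#\#}$, the module $M/Mj$ is torsion-free over $R$, and so is $M^\#/M$, which embeds in it via $j$. Both are therefore projective over $C$. As $\calO$ is complete and $M$ has no $j$-torsion, $M$ is projective over $\calO$.

The form induced on $M/Mj$ has an adjoint with cokernel $M^\#/M$. Its radical is thus a summand, and the form is unimodular on a complement. Lifting this complement gives an orthogonal decomposition $M=M_0\oplus M_1$ in which $f$ is unimodular on $M_0$ and $j\calO$-valued on $M_1$. Because $M^\#j\subseteq M$, the form $j^{-1}f$ is unimodular on $M_1$. Spaces over $\calO$ are determined by their reductions modulo $j$ \cite[II.\S4.6]{Knus}, so both are extended from $C$.
\end{proof}

\begin{prp}\label{PR:rotate}
Let $A,\sigma,\veps,T$ be as in \ref{subsec:seq}. There are data $A',\sigma',\lambda,\mu$ as in \eqref{EQ:first} over a Dedekind domain $R'\supseteq R$, with $\sigma'$ of the same kind as $\sigma$, whose octagon has the following property. When it is indexed by means of Lemma~\ref{LM:dict}, its homology $H'_{i-1}$ contains $H_i$ as a summand for every $i$.
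\end{prp}

\begin{proof}
Let $A'=A_T((j;\theta))$ and $R'=R((j^2))$. The ring $R[[j^2]]$ is a regular domain of dimension at most $2$, and all its maximal ideals contain $j^2$. So $R'$ is Dedekind. Let $\sigma'$ extend $\sigma_\theta$ by $j\mapsto-j$. Then $(A',\sigma')$ is the tensor product of $(A,\sigma)$ and the quaternion algebra $(\delta^2,j^2)_{R'}$ with its canonical involution, so we take $\veps'=-\veps$.

Put $\lambda=j$ and $\mu=\delta$. Then $B=A((j))$, and $\tau_1,\tau_2$ extend $\sigma$ by $j\mapsto-j$ and $j\mapsto j$. The maps $\pi_1,\pi_2$ preserve the degree of a homogeneous space, while $\rho_1,\rho_2$ raise it by one. By Lemma~\ref{LM:Springer}, the octagon of $A'$ is the direct sum of two complexes.

Consider the one in which the terms of \eqref{EQ:first} have degrees $0,0,1,1,2$. For $a\in A_T$, we have $\pi_1(a)=\frac12\Tr a$ and $\pi_2(ja)=-\frac12j\,s(a)$. Also $\lambda\mu j=-j^2\delta$. So this complex is
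\[
U_\eta\xrightarrow{\frac12\Tr}W_\eta(A)\xrightarrow{r}W_\eta(A_T,\sigma_1)\xrightarrow{-\frac12s}W_\eta(A)\xrightarrow{-\delta r}U_{-\eta},
\]
followed by the same for $-\eta$. Identify $U_{\pm\eta}$ with $U_{\mp\eta}$ by scaling with $\delta$, and recall that $\Tr a=s(\delta a)$. Up to scaling by units of $R$, we obtain the complex $(W_i)$. For $\eta=\veps$, its term $W_2$ sits in $W_{\veps'}(A',\sigma')=W'_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:C}]
Example~\ref{EX:circle} is of the first kind and has $H_3\ne0$. To get a unitary example, replace $R,T,A$ by $R((j^2))$, $T((j^2))$, $A((j))$, with the involution $j\mapsto-j$. The maps $r$ and $s$ preserve degrees, so by Lemma~\ref{LM:Springer}, the old complex is a summand of the new one. Again $H_3\neq0$.

Applying Proposition~\ref{PR:rotate} between one and eight times to these two examples, we get octagons of both kinds with nonzero homology at any prescribed index. Finally, taking $\eta=\veps$ or $\eta=-\veps$ in \eqref{EQ:first} only turns the octagon by four places, so all vertices and all three types are covered.
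\end{proof}

\begin{thebibliography}{99}

\bibitem{Baeza} R.~Baeza, \emph{Quadratic forms over semilocal rings}, Lecture Notes in Math.\ 655, Springer, 1978.

\bibitem{BalP} P.~Balmer and R.~Preeti, Shifted Witt groups of semi-local rings, \emph{Manuscripta Math.}\ 117 (2005), 1--27.

\bibitem{BP} E.~Bayer-Fluckiger and R.~Parimala, Galois cohomology of the classical groups over fields of cohomological dimension $\le2$, \emph{Invent.\ Math.}\ 122 (1995), 195--229.

\bibitem{Chev} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ 56, 2008.

\bibitem{EG} D.~R.~Estes and R.~M.~Guralnick, Module equivalences: local to global when primitive polynomials represent units, \emph{J.~Algebra} 77 (1982), 138--157.

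\bibitem{First} U.~A.~First, An $8$-periodic exact sequence of Witt groups of Azumaya algebras with involution, arXiv:1910.03232.

\bibitem{FirstO} U.~A.~First, On the non-neutral component of outer forms of the orthogonal group, arXiv:1909.01384.

\bibitem{GN} P.~Gille and E.~Neher, Group schemes over LG-rings and applications to cancellation theorems and Azumaya algebras, arXiv:2407.02021.

\bibitem{GM} N.~Grenier-Boley and M.~G.~Mahmoudi, Exact sequences of Witt groups, \emph{Comm.\ Algebra} 33 (2005), 965--986.

\bibitem{HTW} I.~Hambleton, L.~Taylor and B.~Williams, An introduction to maps between surgery obstruction groups, in \emph{Algebraic topology, Aarhus 1982}, Lecture Notes in Math.\ 1051, Springer, 1984, 49--127.

\bibitem{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Grundlehren Math.\ Wiss.\ 294, Springer, 1991.

\bibitem{Lewis} D.~W.~Lewis, New improved exact sequences of Witt groups, \emph{J.~Algebra} 74 (1982), 206--210.

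\bibitem{Ran81} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton University Press, 1981.

\bibitem{Ran87} A.~Ranicki, The $L$-theory of twisted quadratic extensions, \emph{Canad.\ J.\ Math.}\ 39 (1987), 345--364.

\end{thebibliography}

\end{document}
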